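\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Class multiplicity and the threshold for uniqueness]{Class multiplicity of equilibrium states and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a factor code on a shift of finite type and an ergodic measure $\nu$ on its image, the class degree of $\nu$ is the sum of the class multiplicities of the class equilibrium states of a potential $f$, provided that each class of lifts of $\nu$ has only one such state. We determine how much regularity this requires. If the Birkhoff sums of $f$ vary by at most $v_n$ on cylinders of length $n$, where $v$ is concave and $\sum_n ne^{-2v_n}=\infty$, then every class has exactly one equilibrium state. For every concave $v$ for which the series converges, uniqueness fails already for the full two shift over a point. Earlier relative results needed $v$ bounded. The criterion is also new without a factor, where it settles a problem of Pavlov.
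\end{abstract}

\maketitle

\section{Introduction}

A continuous potential $f$ on an irreducible shift of finite type (SFT) has a unique equilibrium state whenever its distortion
\[
V_n(f)=\sup\Big\{\Big|\sum_{i=0}^{n-1}f(\sigma^ix)-\sum_{i=0}^{n-1}f(\sigma^ix')\Big| : x_{[0,n)}=x'_{[0,n)}\Big\}
\]
is bounded in $n$ \cite{Bowen}. Suppose now that a factor code $\pi:X\to Y$ and an ergodic measure $\nu$ on $Y$ are given, and that $h(\mu)+\int f\,d\mu$ is maximized only over the lifts of $\nu$. Then there may be several ergodic maximizers, called relative equilibrium states, even for $f=0$.

For $f=0$, Petersen, Quas and Shin proved that there are finitely many \cite{PQS}, and Allahbakhshi and Quas bounded their number by the class degree $c_{\pi,\nu}$ \cite{AQ}. The bound was extended to potentials with summable variation by Yoo \cite{YooRel} and to potentials with bounded distortion by Allahbakhshi, Antonioli and Yoo \cite{AAY}. For H\"older potentials, Antonioli, Hong and Quas identified the number, counted with multiplicity, as the multiplicity of a Lyapunov exponent \cite{AHQ}.

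In \cite{Yoo}, Yoo refined the bound to an identity. He divided the ergodic lifts of $\nu$ into finitely many classes, gave each class a multiplicity, and showed that $h(\mu)+\int f\,d\mu$ attains a maximum within each class. We call the maximizers \emph{class equilibrium states}. If each class has only one, and these are $\mu_1,\dots,\mu_k$, then
\begin{equation}\label{eq:main}
c_{\pi,\nu}=\sum_{i=1}^k m_\pi(\mu_i),
\end{equation}
where $m_\pi$ is the class multiplicity. He obtained this for summable variation, and suspected that uniqueness within a class holds for all sufficiently regular $f$.

The exact regularity needed was not known even when $Y$ is a point. Pavlov proved uniqueness of the equilibrium state, under weak forms of specification, when the distortion is sublogarithmic, and remarked that his proof allows $C\log n$ with $C<\frac16$ \cite{Pavlov}. Potentials of Hofbauer type \cite{Hofbauer,CL} show that $C>1$ is too much. Pavlov posed the problem of finding the transition constant in $[\frac16,1]$ for full shifts. A uniqueness criterion for Gibbs measures near this borderline, with a different hypothesis and no factor, is due to Berbee \cite{Berbee}.

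We find the threshold in both settings, up to an additive constant in the distortion. Our main result (Theorem~\ref{thm:dichotomy}) says that for a nonnegative concave sequence $v$ the following are equivalent.
\begin{enumerate}
\item $\sum_n ne^{-2v_n}=\infty$.
\item For every factor code on an SFT, every ergodic $\nu$ and every continuous $f$ with $V_n(f)\le v_n+O(1)$, each class has exactly one class equilibrium state, and \eqref{eq:main} holds.
\item Every continuous $f$ on the full two shift with $V_n(f)\le v_n+O(1)$ has a unique equilibrium state.
\end{enumerate}
In (2) we assume neither irreducibility nor full support, and the distortion need only be measured within fibers of $\pi$. Thus Pavlov's constant is $1$, and the bound
\[
V_n(f)\le \log n+b\log\log n+O(1)
\]
forces uniqueness exactly when $b\le\frac12$. Potentials of Hofbauer type would suggest the series $\sum e^{-v_n}$ and the value $b=1$, so a different construction is needed for the converse. Concavity of $v$ cannot be weakened to monotonicity (Example~\ref{ex:concave}).

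The proof of uniqueness splices two measures along a relative joining, as in \cite{PQS,YooRel,AAY}. As in \cite{Pavlov}, we cut only at times around which all ergodic averages are under control. Weighing the entropy $\log n$ of a cut against its energy goes back to Thouless \cite{Thouless}, and grouping nearby cuts into one effective cut is suggested by the renormalization picture of \cite{AYH}. What is new is a family of nested clusters of cuts that can be read off from the spliced point at a bounded entropy cost per cut, together with a proof that these clusters eventually pay for themselves, with no rate of convergence in the ergodic theorem. The converse is a multiscale Peierls argument, in the tradition of \cite{FS}, for a potential designed so that short excursions do not weaken its long range part.

\section{Background}

Shift spaces are two-sided with finite alphabets, measures are Borel probability measures, and intervals are intervals of integers. For a function $f$ on $X$ and an interval $I$ we write $f_I(x)=\sum_{i\in I}f(\sigma^ix)$. When the potential $f$ is understood we put $F(\mu)=h(\mu)+\int f\,d\mu$.

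Let $\pi:X\to Y$ be a factor code on an SFT. The \emph{fiber distortion} of $f$ is
\[
V_n^\pi(f)=\sup\{|f_{[0,n)}(x)-f_{[0,n)}(x')| : x_{[0,n)}=x'_{[0,n)},\ \pi x=\pi x'\}.
\]
It is subadditive in $n$ and at most $V_n(f)$.

For $x,x'$ in one fiber, write $x\to x'$ if for each $n$ some point of that fiber agrees with $x$ on $(-\infty,n]$ and with $x'$ at all sufficiently large coordinates. Write $x\sim x'$ if $x\to x'$ and $x'\to x$. The classes of $\sim$ are the \emph{transition classes}. For ergodic $\nu$, the number of transition classes over $\nu$-a.e.\ point is a finite constant $c_{\pi,\nu}$, the \emph{class degree} \cite{AQ}. If $\nu$ has full support, it is the class degree of $\pi$.

A \emph{relative joining} is an invariant measure on $X^2$ under which $\pi x=\pi x'$ almost surely. Put $C_\pi=\{(x,x'):\pi x=\pi x',\ x\sim x'\}$. Two invariant measures are \emph{class parallel} if they have a relative joining carried by $C_\pi$. For ergodic $\mu$, let $S_\mu$ be the set of invariant measures class parallel to $\mu$, and let $S_{\mu,f}$ be the set of maximizers of $F$ on $S_\mu$. The members of the sets $S_{\mu,f}$ are the class equilibrium states. We use the following two results.

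\begin{theorem}[Sections 9 and 10 of \cite{Yoo}]\label{thm:classes}
Let $\pi:X\to Y$ be a factor code on an SFT and $\nu$ an ergodic measure on $Y$. Two ergodic lifts $\mu,\mu'$ of $\nu$ are class parallel if and only if their relatively independent joining $\mu\otimes_\nu\mu'$ gives positive measure to $C_\pi$. This is an equivalence relation with finitely many classes, and each class has a positive integer class multiplicity $m_\pi$. If $\mu_1,\dots,\mu_k$ represent the classes, then for $\nu$-a.e.\ $y$ each transition class over $y$ is charged by exactly one of the conditional measures $\mu_{i,y}$, and has mass $1/m_\pi(\mu_i)$ for it. In particular $c_{\pi,\nu}=\sum_i m_\pi(\mu_i)$.
\end{theorem}

\begin{theorem}[Section 11 of \cite{Yoo}]\label{thm:exists}
For ergodic $\mu$ and continuous $f$, the set $S_{\mu,f}$ is nonempty. An invariant measure lies in $S_\mu$ if and only if almost all of its ergodic components do.
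\end{theorem}

For jointly stationary finite-valued processes we write $h(\xi)$ for the entropy rate, and recall that
\begin{gather}
h(\xi\mid\zeta):=h(\xi,\zeta)-h(\zeta)=\lim_n\tfrac1nH(\xi_{[0,n)}\mid\zeta)\le H(\xi_0\mid\zeta),\notag\\
h(\xi,\zeta)+h(\xi',\zeta)\ge h(\xi,\xi',\zeta)+h(\zeta).\label{eq:submod}
\end{gather}

\section{Gauges}

\begin{definition}
A \emph{gauge} is a concave sequence $v=(v_n)_{n\ge1}$ of nonnegative numbers. It is \emph{divergent} if $\sum_n ne^{-2v_n}=\infty$.
\end{definition}

A gauge is nondecreasing, and adding a positive constant does not affect divergence.

\begin{lemma}\label{lem:legendre}
Let $v$ be a divergent gauge and put $u_k=\sup_{n\ge1}(v_n-n5^{-k})$. Then each $u_k$ is finite and $\sum_k25^ke^{-2u_k}=\infty$.
\end{lemma}
\begin{proof}
The slopes $\Delta_n=v_{n+1}-v_n$ decrease, and they tend to $0$ because the series diverges. Hence $u_k<\infty$. If $v$ is bounded, the claim is clear. Otherwise every $\Delta_n$ is positive, so all but finitely many $n$ satisfy $5^{-k-1}<\Delta_n\le5^{-k}$ for some $k\ge0$. For such $n$ and $k$, the inequality $v_j\le v_n+(j-n)\Delta_n$, valid for all $j$, gives $u_k\le v_n-n5^{-k-1}$. So the $n$ belonging to a given $k$ contribute at most
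\[
e^{-2u_k}\sum_{n\ge1}n\exp(-2n5^{-k-1})\le25^{k+1}e^{-2u_k}
\]
to the divergent series.
\end{proof}

The next lemma shows that the lower limit used in \cite{Pavlov} is also covered.

\begin{lemma}\label{lem:liminf}
If $\liminf_{N}\big(\max_{n\le N}V^\pi_n(f)\big)/\log N<1$, then $V^\pi_n(f)$ is bounded by a divergent gauge.
\end{lemma}
\begin{proof}
Let $v$ be the least concave majorant of $V_n^\pi(f)$. For some $0<\theta<1$ and infinitely many $N$, we have $V^\pi_n(f)\le A:=\theta\log N$ for all $n\le N$. By subadditivity $V^\pi_n(f)\le A(1+n/N)$ for all $n$, and so the same holds for $v_n$. Summing over $n\le N/A$ gives $\sum_n ne^{-2v_n}\ge\frac12\lfloor N/A\rfloor^2e^{-2A-2}$, which tends to infinity with $N$.
\end{proof}

\section{Clusters}

In this section we fix a divergent gauge $v$, the numbers $u_k$ of Lemma~\ref{lem:legendre}, an integer $k_0\ge0$ and a number $\gamma>0$. A \emph{$k$-cell} is an interval $[q5^k,(q+1)5^k)$ with $q\in\Z$. For $k\ge1$, a $k$-cell $B$ is the union of five $(k-1)$-cells, denoted $B_1,\dots,B_5$ from left to right.

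\begin{definition}
The \emph{clusters} of a $k_0$-cell are its one-point subsets, and they have cost $0$. A cluster of a $k$-cell $B$ with $k>k_0$ is either
\begin{enumerate}
\item a cluster of some $B_i$, with the same cost, or
\item a union $A_1\cup A_3\cup A_5$, where $A_i$ is a cluster of $B_i$, with cost
\[
\cost(A_1)+\cost(A_3)+\cost(A_5)+2(u_k+1+\gamma).
\]
\end{enumerate}
\end{definition}

Each cluster of $B$ arises in only one way.

\begin{lemma}\label{lem:cluster}
Let $A$ be a cluster of a $K$-cell.
\begin{enumerate}
\item Distinct points of $A$ are more than $5^{k_0}$ apart.
\item If $0\le j\le K$ and a $j$-cell meets $A$, then it contains an odd number of points of $A$, and the two adjacent $j$-cells contain none.
\item The sum of $v_{t'-t}$ over the pairs $t<t'$ of consecutive points of $A$ is at most $\cost(A)-\gamma(|A|-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on $K$. For (1) and (2), note that $|A|$ is odd and that $B_1,B_3,B_5$ are separated by whole $(K-1)$-cells. For (3), a union creates two new gaps. Each has length $n<5^K$, and so $v_n\le u_K+1$.
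\end{proof}

\begin{lemma}\label{lem:blowup}
Let $G$ be a stationary random subset of $\Z$ with $\PP(0\in G)\ge\frac34$. For a cell $B$, let $Z(B)$ be the sum of $e^{-\cost(A)}$ over the clusters $A$ of $B$ contained in $G$. Then for each $M>0$ there is $K\ge k_0$ such that
\[
\PP\big(Z([0,5^K))\ge Me^{u_K}\big)\ge\tfrac14 .
\]
\end{lemma}
\begin{proof}
Suppose not. Put $a_k=5^ke^{-u_k}$ and $\delta=e^{-2\gamma-2}/125$. Fix $k>k_0$ and $B=[0,5^k)$, and write
\[
w=5^{-k}Z(B),\qquad w_i=5^{-(k-1)}Z(B_i),\qquad \bar w=\tfrac15\textstyle\sum_iw_i .
\]
The definition of clusters gives
\[
w=\bar w+\delta a_k^2w_1w_3w_5 .
\]
One-point clusters give $\bar w\ge|G\cap B|/|B|$, so $\PP(\bar w\ge\frac12)\ge\frac12$ by Markov's inequality. By our supposition, the event $\mathcal E=\{\bar w\ge\frac12,\ a_kw<M\}$ has probability at least $\frac14$.

Let $\psi(t)=(1+t)^{-2}$ and $\Xi=\frac15\sum_i\psi(w_i)-\psi(w)$. Since $\psi$ is convex and decreasing, $\Xi\ge0$. We claim that $\Xi\ge ca_k^2$ on $\mathcal E$, where $c>0$ depends only on $\delta$ and $M$. On $\mathcal E$ we have $1+\bar w\le3\bar w$ and $a_k\bar w<M$.

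If all $w_i\ge\bar w/2$, then $w\ge\bar w+\tau$ with $\tau=\delta a_k^2\bar w^3/8\le\delta M^2\bar w/8$. Hence
\[
\Xi\ge\psi(\bar w)-\psi(\bar w+\tau)\ge\frac{2\tau}{(1+\bar w+\tau)^3}\ge\frac{\delta a_k^2}{4(3+\delta M^2/8)^3}.
\]
If some $w_i<\bar w/2$, compare $\psi$ with its tangent line at $\bar w$. Since $\psi''$ is decreasing,
\[
\Xi\ge\frac15\cdot\frac{\psi''(\bar w)}2\Big(\frac{\bar w}2\Big)^2\ge\frac1{540\,\bar w^2}\ge\frac{a_k^2}{540M^2}.
\]
This proves the claim.

Put $\Psi_k=\EE\,\psi(5^{-k}Z([0,5^k)))\in[0,1]$. By stationarity $\Psi_{k-1}-\Psi_k=\EE\,\Xi\ge ca_k^2/4$ for all $k>k_0$. So $\sum_ka_k^2<\infty$, contrary to Lemma~\ref{lem:legendre}.
\end{proof}

\section{Splicing class parallel measures}

\begin{theorem}\label{thm:splice}
Let $\pi:X\to Y$ be a factor code on an SFT, and let $f$ be continuous with $V^\pi_n(f)\le v_n$ for a divergent gauge $v$. If $\mu\ne\mu'$ are class parallel ergodic measures, then there is $\mu''\in S_\mu$ with
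\[
2F(\mu'')>F(\mu)+F(\mu').
\]
\end{theorem}

We construct $\mu''$ first and then estimate $F(\mu'')$ in three lemmas. Passing to a higher block presentation preserves transition classes and does not increase $V^\pi_n(f)$. So we assume that $X$ is 1-step, with alphabet $\mathcal A$, and that $\pi$ is 1-block. Put $\nu=\pi\mu$.

Let $\lambda$ be $\mu\otimes_\nu\mu'$ conditioned on the invariant set $C_\pi$. Conditioning $\mu\otimes_\nu\mu'$ on any invariant set of positive measure gives a relative joining of $\mu$ and $\mu'$, because these are ergodic. Every such joining has entropy at most $h(\mu)+h(\mu')-h(\nu)$, and $\mu\otimes_\nu\mu'$ attains this value. As entropy is affine,
\begin{equation}\label{eq:lambda}
h(\lambda)=h(\mu)+h(\mu')-h(\nu).
\end{equation}
Let $(x,x')$ have law $\lambda$ and put $y=\pi x=\pi x'$.

Since $\mu\ne\mu'$, there are $\ell$ and a function $\phi$ of the coordinates in $[0,\ell)$ with $\int\phi\,d\mu=1$ and $\int\phi\,d\mu'=-1$. Put $\varepsilon=1/100$. Given $L$, call $t\in\Z$ \emph{good} if the following hold.
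\begin{enumerate}
\item There is a bi-transition between $x_{[t,t+\ell)}$ and $x'_{[t,t+\ell)}$. That is, $y_{[t,t+\ell)}$ has a preimage word running from $x_t$ to $x'_{t+\ell-1}$ and one running from $x'_t$ to $x_{t+\ell-1}$.
\item For every interval $I$ of the form $[t,t+n)$ or $[t-n,t)$,
\[
\big|\phi_I(x)-|I|\big|\le\varepsilon|I|+L,\qquad \big|\phi_I(x')+|I|\big|\le\varepsilon|I|+L .
\]
\end{enumerate}
Because $x\sim x'$ almost surely, we can enlarge $\ell$ so that (1) has probability at least $\frac78$. By the ergodic theorem we can then choose $L$ so that (2) has probability at least $\frac78$. The set $G$ of good times is stationary, and $\PP(0\in G)\ge\frac34$. Define
\begin{gather*}
L_1=L+4\ell\|\phi\|_\infty,\qquad D=\lceil40L_1\rceil+1,\\
\gamma=2D+1+\ell\log|\mathcal A|+2\ell\|f\|_\infty,\qquad M=e^{\gamma+13}.
\end{gather*}
Choose $k_0$ with $5^{k_0}\ge\max(\ell,L_1/\varepsilon)$, take $K$ from Lemma~\ref{lem:blowup}, and put $N=2\cdot5^K$.

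Call the $K$-cell $B^q=[qN,qN+5^K)$ \emph{active} if $Z(B^q)\ge Me^{u_K}$. Given $(x,x')$, choose independently in each active cell $B^q$ a cluster $A\subset G$, with probability $e^{-\cost(A)}/Z(B^q)$. Let $Q$ be the union of the chosen clusters; its points are the \emph{cuts}. Let $s\in\{\pm1\}^\Z$ be such that $s_0$ is an independent fair sign and $s_i\ne s_{i-1}$ exactly when $i\in Q$.

Define $z_i=x_i$ if $s_i=1$ and $z_i=x'_i$ if $s_i=-1$, except on the intervals $[t,t+\ell)$ with $t\in Q$. These intervals are disjoint. On each of them we insert the appropriate word of the bi-transition, selected by a fixed rule from the two words $x_{[t,t+\ell)}$ and $x'_{[t,t+\ell)}$. Define $z'$ by the same recipe with $-s$ in place of $s$. Then $z,z'\in\pi^{-1}(y)$, and $z$ and $z'$ have the same law.

All these processes are jointly stationary under $\sigma^N$. For the rest of this section, entropy rates of processes are taken with respect to $\sigma^N$. Let $\mu''$ be the average of the laws of $z,\sigma z,\dots,\sigma^{N-1}z$. Then
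\begin{equation}\label{eq:Fz}
NF(\mu'')=h(z)+\EE f_{[0,N)}(z).
\end{equation}
The point $z$ agrees with $x$ or with $x'$ at infinitely many positive coordinates. As $X$ is 1-step and $x\sim x'$, this gives $z\sim x$. Averaging the law of $(x,z)$ therefore shows that $\mu''\in S_\mu$.

Put $Q_0=Q\cap[0,N)$ and
\[
p=\PP(B^0\text{ is active})\ge\tfrac14,\qquad \rho=\EE|Q_0|,\qquad \eta=h(s\mid x,x').
\]
The set $Q$ determines $s$ up to one sign, and the clusters are conditionally independent. So, with $\cost(\emptyset)=0$,
\begin{equation}\label{eq:eta}
\eta=H(Q_0\mid x,x')\ge p(\log M+u_K)+\EE\cost(Q_0).
\end{equation}

\begin{lemma}\label{lem:decode}
We have $h(s\mid z)\le1+(2D+1)\rho$.
\end{lemma}
\begin{proof}
For an interval $I$ put $e(I)=\phi_I(z)-\sum_{i\in I}s_i$. Let $t\in Q$, and let $I$ be $[t,t+n)$ or $[t-n,t)$. The cuts divide $I$ into at most $1+n5^{-k_0}$ pieces, and each piece begins or ends at a good time. On a piece, $\phi(\sigma^iz)$ equals $\phi(\sigma^ix)$ or $\phi(\sigma^ix')$, according to the constant value of $s$, for all but at most $2\ell$ values of $i$. Hence
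\[
|e(I)|\le\varepsilon n+L_1(1+n5^{-k_0})\le2\varepsilon n+L_1 .
\]
Adding or subtracting two such intervals gives
\begin{equation}\label{eq:error}
|e(I)|\le4\varepsilon R+2L_1\qquad\text{whenever } I\subset[t-R,t+R),\ t\in Q.
\end{equation}

Let $\alpha$ be the process that records which cells are active. Take a second copy of the whole construction that has the same $(z,\alpha)$ and is conditionally independent of the first given $(z,\alpha)$. We mark it with tildes. We claim that every $t\in Q_0$ is within distance $D$ of $\tilde Q_0$.

Since $B^0$ is active in both copies, $d=\dist(t,\tilde Q_0)$ is less than $5^K$, and so $d=\dist(t,\tilde Q)$. We may assume $d\ge2$. Choose $j$ with $2\cdot5^j\le d<10\cdot5^j$. Let $B$ be the $j$-cell containing $t$, and let $B^-,B^+$ be the adjacent $j$-cells. The union of these three cells misses $\tilde Q$, so $\tilde s$ is constant on it. On the other hand, Lemma~\ref{lem:cluster}(2) and the spacing of the cells $B^q$ show that $s$ is constant on $B^-$ and on $B^+$, with opposite values. So $s=-\tilde s$ on one of these two cells, say $I$, and then $|e(I)-\tilde e(I)|=2\cdot5^j$. Estimate \eqref{eq:error} applies to $I$ in both copies with $R=12\cdot5^j$. Therefore
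\[
2\cdot5^j\le96\varepsilon5^j+4L_1\le5^j+4L_1 .
\]
Thus $d<40L_1$, and the claim follows.

Given $\tilde Q_0$, there are accordingly at most $2^{(2D+1)|\tilde Q_0|}$ possibilities for $Q_0$. By conditional independence,
\[
H(Q_0\mid z,\alpha)=H(Q_0\mid z,\alpha,\tilde Q_0)\le(2D+1)\rho\log2 .
\]
Finally $h(s\mid z)=h(Q\mid z)\le h(\alpha)+H(Q_0\mid z,\alpha)$, and $h(\alpha)\le\log2$.
\end{proof}

\begin{lemma}\label{lem:entropy}
We have $h(z)\ge\frac N2\big(h(\mu)+h(\mu')\big)+\eta-1-(2D+1+\ell\log|\mathcal A|)\rho$.
\end{lemma}
\begin{proof}
Each of $z$ and $z'$ determines $y$. So \eqref{eq:submod}, with $\zeta=(y,s)$, gives
\[
2h(z,s)=h(z,s)+h(z',s)\ge h(z,z',s)+h(y,s).
\]
The triple $(z,z',s)$ determines $(x,x')$ outside the intervals $[t,t+\ell)$ with $t\in Q$. Hence
\[
h(z,z',s)\ge h(x,x',s)-2\ell\rho\log|\mathcal A|=Nh(\lambda)+\eta-2\ell\rho\log|\mathcal A| .
\]
Also $h(y,s)=Nh(\nu)+h(s\mid y)\ge Nh(\nu)+\eta$. Now use \eqref{eq:lambda}, the identity $h(z)=h(z,s)-h(s\mid z)$, and Lemma~\ref{lem:decode}.
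\end{proof}

\begin{lemma}\label{lem:energy}
We have
\[
\EE f_{[0,N)}(z)\ge\frac N2\Big(\int f\,d\mu+\int f\,d\mu'\Big)-\EE\cost(Q_0)+\gamma(\rho-p)-pu_K-2-2\ell\|f\|_\infty\rho .
\]
\end{lemma}
\begin{proof}
Put $g(I)=\frac12\big(f_I(x)+f_I(x')-f_I(z)-f_I(z')\big)$. We need an upper bound for $\EE g([0,N))$. By recurrence, $Q$ is almost surely either empty or unbounded in both directions. If it is empty, then $g=0$.

Let $t<t'$ be consecutive cuts. On $[t+\ell,t')$ the pair $(z,z')$ agrees with $(x,x')$ or with $(x',x)$, and all four points lie in one fiber. Therefore
\[
g([t,t'))\le v_{t'-t}+2\ell\|f\|_\infty .
\]
The terms $v_{t'-t}$ inside a chosen cluster $A$ sum to at most $\cost(A)-\gamma(|A|-1)$, by Lemma~\ref{lem:cluster}(3). For the gap following a cluster we use $v_{t'-t}\le u_K+(t'-t)5^{-K}$. There is one such gap for each active cell, and the terms $(t'-t)5^{-K}$ add up to at most $2$ for each period of length $N$.

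Sum these bounds from the first nonnegative cut to a cut in $B^q$, divide by $q$, and let $q\to\infty$ through the active cells. The ergodic theorem for $\sigma^N$ gives, after taking expectations,
\[
\EE g([0,N))\le\EE\cost(Q_0)-\gamma(\rho-p)+pu_K+2+2\ell\|f\|_\infty\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splice}]
Insert Lemmas~\ref{lem:entropy} and \ref{lem:energy} into \eqref{eq:Fz} and use \eqref{eq:eta}. The terms $\EE\cost(Q_0)$ and $pu_K$ cancel, and the terms containing $\rho$ cancel by the choice of $\gamma$. What remains is
\[
N\Big(F(\mu'')-\frac{F(\mu)+F(\mu')}2\Big)\ge p(\log M-\gamma)-3=13p-3>0.\qedhere
\]
\end{proof}

\section{Potentials with two equilibrium states}

\begin{theorem}\label{thm:two}
Let $v$ be a gauge with $\sum_nne^{-2v_n}<\infty$. Then there is a continuous $f$ on $\{\pm1\}^\Z$, depending only on the nonnegative coordinates, such that $V_n(f)\le v_n+O(1)$ and $f$ has more than one equilibrium state.
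\end{theorem}

The potential is a sum over scales $r=2^k$. Its part at scale $r$ comes from the ground state energy of an Ising chain in which the given word acts as a field of strength $1/r$. For a word $w$ over $\{\pm1\}$, define
\[
E_r(w)=\min_\tau\Big(\#\{i:\tau_i\ne\tau_{i+1}\}+\frac1r\#\{i:\tau_i\ne w_i\}\Big),
\]
where $\tau$ runs over the \emph{labelings} of $w$, that is, the words over $\{\pm1\}$ of the same length. Put $E_r(\emptyset)=0$ and
\[
\kappa_r(u,w)=E_r(uw)-E_r(u)-E_r(w).
\]
Write $\bar w$ for $w$ with all letters negated. A word \emph{ends with trend} $\epsilon\in\{\pm1\}$ (at scale $r$) if it has a suffix with sum $2r\epsilon$ all of whose own suffixes have sum in $\epsilon[0,\infty)$. Beginning with trend $\epsilon$ is defined in the same way with prefixes.

\begin{lemma}\label{lem:Er}
\begin{enumerate}
\item We have $E_r(\bar w)=E_r(w)$ and $0\le\kappa_r\le1$. Changing one letter changes $E_r$ by at most $1/r$, and prepending a letter increases it by an amount in $[0,1/r]$.
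\item If $u$ ends with trend $\epsilon$ and $w$ begins with trend $\epsilon'$, then $\kappa_r(u,w)$ is $0$ if $\epsilon=\epsilon'$ and $1$ otherwise.
\item If every subword of $q$ has sum at most $d<2r$ in absolute value, then $E_r(u\bar qw)\le E_r(uqw)+2d/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate.

(2) We show that a labeling of $u$ with last label $-\epsilon$ has value at least $E_r(u)+1$. Let $u'$ be the suffix exhibiting the trend. If the final run of labels $-\epsilon$ is shorter than $u'$, relabel that run by $\epsilon$. This removes a switch and does not increase the number of mismatches. Otherwise relabel $u'$ by $\epsilon$. This adds at most one switch and removes $2r$ mismatches. In both cases the value drops by at least $1$. The same holds for labelings of $w$ with first label $-\epsilon'$.

So if $\epsilon=\epsilon'$, optimal labelings of $u$ and $w$ join without a switch. If $\epsilon\ne\epsilon'$, every labeling of $uw$ either switches at the junction or has a wrong label next to it.

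(3) An optimal labeling of $uqw$ has at most one switch inside $q$. Otherwise, reversing the labels between two consecutive such switches would save $2$ and cost at most $d/r<2$. Use the same labeling for $u\bar qw$. On each of the at most two constantly labeled parts of $q$, the number of mismatches changes by at most $d$.
\end{proof}

We now choose the parameters. Put $\theta_k=\min_{0\le j\le k}(v_{2^j}+k-j)$ and $\omega_k=\theta_{k+1}-\theta_k$. Since $v$ is nondecreasing, $0\le\omega_k\le1$. For $d\ge1$ let
\[
\Theta(d)=\sum_{k:\,2^{k+1}\le d}\omega_k ,
\]
so that $\Theta(d)=\theta_k-\theta_0\le v_d$ when $2^k\le d<2^{k+1}$. Monotonicity of $v$ gives $\sum_j4^je^{-2v_{2^j}}<\infty$, and
\[
4^ke^{-2\theta_k}\le\sum_{j\le k}4^je^{-2v_{2^j}}(4/e^2)^{k-j}.
\]
Hence $\sum_dde^{-2\Theta(d)}<\infty$. Choose $J>0$ with
\begin{equation}\label{eq:J}
2e^{20-2J}\sum_{d\ge1}de^{-2\Theta(d)}\le\tfrac14 .
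\end{equation}
Put $\beta=(1+e^{2J+2})^{-1}$, and choose positive integers $j_k$ with
\begin{equation}\label{eq:jk}
2\big(1-\beta^{2^{k+1}}\big)^{j_k}\le2^{-k-1}e^{-4(k+1)} .
\end{equation}
Let $\Lambda_k=2^{k+1}j_k$ and $T_k=2^{k+2}\Lambda_k$. A \emph{$k$-window} is any interval of length $T_k$. Define
\begin{align*}
g^{(k)}(x)&=\frac1{T_k}\sum_{t=1}^{T_k}\big(E_{2^k}(x_{[0,t)})-E_{2^k}(x_{[1,t)})\big),\\
f(x)&=-J\,\mathbf 1[x_0\ne x_1]-\sum_{k\ge0}\omega_kg^{(k)}(x).
\end{align*}
Each $g^{(k)}$ is locally constant with $0\le g^{(k)}\le2^{-k}$. So $f$ is continuous, and $f(-x)=f(x)$.

Let $\Omega_N$ be the set of $x$ with $x_i=1$ for all $i\notin[0,N)$. For $x\in\Omega_N$ put
\[
U_k(x)=\frac1{T_k}\sum_{k\text{-windows }I}E_{2^k}(x_I),\qquad U(x)=J\,\#\{i:x_i\ne x_{i+1}\}+\sum_k\omega_kU_k(x).
\]

\begin{lemma}\label{lem:distortion}
We have $V_n(f)\le v_n+J+3$. Also $U(x)=-f_{[0,N)}(x)+O(\log N)$ uniformly on $\Omega_N$.
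\end{lemma}
\begin{proof}
Let $r=2^k$. For an interval $A=[a,b)$, telescoping gives
\begin{equation}\label{eq:telescope}
g^{(k)}_A(x)=\frac1{T_k}\sum_{k\text{-windows }I}\Big(E_r(x_{I\cap A})+\kappa_r(x_{I\cap A},x_{I\cap[b,\infty)})\Big).
\end{equation}
The first terms depend only on $x_A$. The second terms lie in $[0,1]$ and vanish for all but fewer than $T_k$ windows. So $V_n(g^{(k)})\le\min(1,n2^{-k})$, and
\[
V_n(f)\le J+\sum_k\omega_k\min(1,n2^{-k})\le J+\Theta(n)+3 .
\]
For $x\in\Omega_N$, \eqref{eq:telescope} gives $\sum_{i\in\Z}g^{(k)}(\sigma^ix)=U_k(x)\le N2^{-k}$. The terms with $i\ge N$ vanish. Those with $i<0$ sum to at most $1$, again by \eqref{eq:telescope}. Hence $|U(x)+f_{[0,N)}(x)|\le J+\sum_k\min(1,N2^{-k})$.
\end{proof}

To $x\in\Omega_N$ we associate the walk $W$ with $W_0=0$ and $W_{i+1}=W_i+x_i$. Note that $W_t\to\pm\infty$ as $t\to\pm\infty$.

\begin{definition}
An interval $[a,b)$ is a \emph{fold of depth $d\ge1$} of $x$ if $|W_a-W_b|=d$ and
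\begin{enumerate}
\item $W_t$ lies strictly between $W_a$ and $W_b$ for $a<t<b$;
\item there are $a^-<a$ and $b^+>b$ with $W_{a^-}=W_b$ and $W_{b^+}=W_a$, such that $W_t$ lies weakly between $W_a$ and $W_b$ for $a^-\le t\le b^+$.
\end{enumerate}
We write $n_d(x)$ for the number of folds of depth $d$.
\end{definition}

A fold satisfies $x_{a-1}\ne x_a$ and $x_{b-1}\ne x_b$, so it is contained in $[0,N)$. The next lemma is a form of the familiar pairing of local maxima with local minima, as in rainflow counting or persistent homology.

\begin{lemma}\label{lem:count}
For $x\in\Omega_N$ we have $\#\{i:x_i=-1\}\le\sum_dd\,n_d(x)$.
\end{lemma}
\begin{proof}
For a time $t$, let $t^+$ be the first time after $t$ at which $W\ge W_t$. Let $t^-$ be the last time before $t$ at which $W>W_t$, or $-\infty$ if there is none. Put
\[
d^+(t)=W_t-\min_{[t,t^+]}W,\qquad d^-(t)=W_t-\inf_{(t^-,t]}W,\qquad d(t)=\min(d^+(t),d^-(t)).
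\]

Suppose $x_i=-1$. Let $j$ be the last time before $i+1$ at level $W_{i+1}$, and let $t$ be the last time at which $W$ attains its maximum over $[j,i+1]$. Then $R=W_t-W_{i+1}$ satisfies $1\le R\le d(t)$, and $i+1$ is the first time after $t$ at level $W_t-R$. So $(t,R)$ determines $i$, and $\#\{i:x_i=-1\}\le\sum_td(t)$.

It remains to assign a fold of depth $d$, injectively, to each $t$ with $d(t)=d\ge1$.

If $d^+(t)=d$, let $a=t$ and let $b$ be the first time after $t$ at level $W_t-d$. This is a descending fold, with $b^+=t^+$ and with $a^-$ the last time before $t$ at level $W_t-d$.

Otherwise $d^-(t)=d<d^+(t)$. Let $a$ be the last time before $t$ at level $W_t-d$, and let $b$ be the first time after $a$ at level $W_t$. This is an ascending fold, with $a^-=t^-+1$ and with $b^+$ the first time after $t$ at level $W_t-d$. It determines $t$, as the last visit to level $W_b$ before the first visit to level $W_a$ after $b$.
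\end{proof}

Call a time $a$ \emph{$k$-slow} for $x$ if at least one of the words $x_{[a-\Lambda_k,a)}$ and $x_{[a,a+\Lambda_k)}$ contains no run of $2^{k+1}$ equal letters. Let $\chi(x,a)$ be the number of $k$ for which $a$ is $k$-slow. It is finite for $x\in\Omega_N$.

\begin{lemma}\label{lem:flip}
Let $[a,b)$ be a fold of depth $d$ of $x\in\Omega_N$, and let $x^*\in\Omega_N$ be obtained by negating the letters in $[a,b)$. Then
\[
U(x^*)-U(x)\le20-2J-2\Theta(d)+2\chi(x^*,a)+2\chi(x^*,b).
\]
\end{lemma}
\begin{proof}
The two sign changes at the ends of the fold disappear, which accounts for $-2J$. Fix $k$ and put $r=2^k$. For a $k$-window $I$ write $x_I=uqw$, where the possibly empty words $u,q,w$ are the parts to the left of, inside, and to the right of $[a,b)$. Then
\[
E_r(x_I)=E_r(u)+E_r(q)+E_r(w)+\kappa_r(u,qw)+\kappa_r(q,w).
\]
Only the last two terms can change. The term $\kappa_r(u,qw)$ can change only for the $T_k-1$ windows containing $a-1$ and $a$. The term $\kappa_r(q,w)$ can change only for the $T_k-1$ windows containing $b-1$ and $b$.

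If $2r>d$, Lemma~\ref{lem:Er}(3) gives $U_k(x^*)-U_k(x)\le4d/r$. These $k$ contribute at most $16$ in total.

Now let $2r\le d$, and suppose that the fold descends; the other case is symmetric. Let $t$ be the first time after $a$ at level $W_a-2r$. Then $t\le b$, and $x_{[a,t)}$ exhibits an initial trend $-1$. If $t>a+\Lambda_k$, then $W$ takes at most $2r$ values on $[a,a+\Lambda_k]$. In that case $x_{[a,a+\Lambda_k)}$ has no run of $2r$ equal letters, and neither has its negative $x^*_{[a,a+\Lambda_k)}$, so $a$ is $k$-slow for $x^*$. In the same way, the stretch from the last visit to level $W_a-2r$ before $a$ up to $a$ exhibits a final trend $+1$, and it has length at most $\Lambda_k$ unless $a$ is $k$-slow for $x^*$.

Suppose $a$ is not $k$-slow for $x^*$. By Lemma~\ref{lem:Er}(2), the term $\kappa_r(u,qw)$ drops from $1$ to $0$ for each of the $T_k-2\Lambda_k+1$ windows containing $[a-\Lambda_k,a+\Lambda_k)$. It rises by at most $1$ for each of the other $2\Lambda_k-2$ windows. So these terms change $U_k$ by at most $-1+4\Lambda_k/T_k=-1+2^{-k}$. If $a$ is $k$-slow for $x^*$, they change it by at most $1$.

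The same argument applies to $\kappa_r(q,w)$ at $b$. Multiplying by $\omega_k\le1$ and summing, the $k$ with $2^{k+1}\le d$ contribute at most $-2\Theta(d)+4+2\chi(x^*,a)+2\chi(x^*,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The distortion bound is in Lemma~\ref{lem:distortion}. Give $\Omega_N$ the probability measure $\PP$ proportional to $e^{-U}$.

Changing one letter changes $U$ by at most $2J+\sum_k2^{-k}=2J+2$. So each letter equals $+1$ with probability at least $\beta$, conditionally on all the others. Divide a word of length $\Lambda_k$ into $j_k$ blocks of length $2^{k+1}$. By \eqref{eq:jk}, any given time is $k$-slow with probability at most $2^{-k-1}e^{-4(k+1)}$. Therefore, for every $a$,
\[
\EE\,e^{4\chi(\cdot,a)}\le1+\sum_ke^{4(k+1)}\,\PP(a\text{ is $k$-slow})\le2 .
\]

Fix $d$, and consider the triples $(x,a,b)$ such that $[a,b)$ is a fold of depth $d$ of $x$. The pair $(x^*,a)$ determines the triple, since $b$ is the first time after $a$ at which the walk of $x^*$ has moved by $d$. Likewise $(x^*,b)$ determines it. Each of $a$ and $b$ takes at most $N$ values. By Lemma~\ref{lem:flip},
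\[
\EE\,n_d\le e^{20-2J-2\Theta(d)}\sum_{(x,a,b)}\PP(x^*)\,\frac{e^{4\chi(x^*,a)}+e^{4\chi(x^*,b)}}2\le2Ne^{20-2J-2\Theta(d)} .
\]
Lemma~\ref{lem:count} and \eqref{eq:J} now give $\EE\sum_{i=0}^{N-1}x_i\ge N/2$. By Jensen's inequality, for $t>0$,
\[
\sum_{x\in\Omega_N}\exp\Big(-U(x)+t\sum_{i=0}^{N-1}x_i\Big)\ge e^{tN/2}\sum_{x\in\Omega_N}e^{-U(x)} .
\]
The set $\Omega_N$ contains one point of each cylinder on $[0,N)$. Using Lemma~\ref{lem:distortion} and letting $N\to\infty$, we obtain $P(f+tx_0)\ge P(f)+t/2$, where $P$ is the topological pressure.

Hence every equilibrium state $\mu_t$ of $f+tx_0$ satisfies $\int x_0\,d\mu_t\ge\frac12$. By upper semicontinuity of entropy, a limit point of $\mu_t$ as $t\downarrow0$ is an equilibrium state of $f$, and it satisfies the same inequality. Its image under $x\mapsto-x$ is a second equilibrium state.
\end{proof}

\section{An example}

The proof of Lemma~\ref{lem:energy} uses concavity, through the numbers $u_k$, to pay for long gaps between clusters. The following example shows that concavity cannot be replaced by monotonicity, even together with subadditivity.

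\begin{example}\label{ex:concave}
Put $K_i=2^{i+3}$, $R_1=e^{K_1}$, $R_{i+1}=2R_i\exp(2R_iK_{i+1})$ and $N_i=\lceil2R_i\rceil$. Let $v_0=0$, let $v_n=\log N_1$ for $1\le n\le N_1$, and let
\[
v_n=\min\Big(\frac n{N_i}\log N_i,\ \log N_{i+1}\Big)\qquad\text{for }N_i\le n\le N_{i+1}.
\]
Then $v$ is nondecreasing and its increments tend to $0$. It is subadditive because $v_n/n$ is nonincreasing. Since $v_{N_i}=\log N_i$, we have $\sum ne^{-2v_n}=\infty$.

Let $Y=\{0,1\}^\Z$, let $X$ be the SFT of pairs $(y,s)\in Y\times\{\pm1\}^\Z$ with $s_t=s_{t-1}$ whenever $y_t=0$, and let $\pi(y,s)=y$. Put $f(y,s)=v_{d-1}-v_d$, where $d$ is the least $t\ge1$ with $s_t\ne s_{t-1}$, and put $f=0$ if there is no such $t$. Then $f$ is continuous, and a complete run of $s$ of length $n$ contributes $-v_n$ to a Birkhoff sum. Only the last run in a cylinder has an undetermined contribution, so $V_n(f)\le v_n$ by subadditivity.

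For each $i$, place runs of $2N_i$ zeros periodically, with period $2^{i+2}N_i$ and an independent uniform phase. Fill all remaining places with ones. The probability of a zero is at most $\frac12$, so some ergodic component $\nu$ of this process has $\nu(y_0=1)>0$ and retains the following property: almost surely, every interval of length $K_iN_i$ contains $2N_i$ consecutive zeros. Since ones recur, $c_{\pi,\nu}=1$.

Fix such a $y$. An \emph{$i$-chain} from $t_0$ is a sequence $t_0<t_1<\dots<t_j$, $j\ge0$, with gaps at most $2N_i$ and $y_{t_1}=\dots=y_{t_j}=1$. Its weight is the product of $e^{-v_n}$ over its gaps $n$. It cannot cross $2N_i$ zeros, so it stays in $[t_0,t_0+K_iN_i]$. We claim that the $i$-chains from any $t_0$ have total weight at most $R_i$.

For $i=1$ the total is at most $(1+1/N_1)^{K_1N_1}\le R_1$. For the inductive step, note that a gap $n>2N_i$ satisfies
\[
e^{-v_n}\le N_i^{-n/N_i}+1/N_{i+1}.
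\]
Expand the weight of an $(i+1)$-chain accordingly. The first summands add up over $n>2N_i$ to at most $1/N_i$. So the terms that use no second summand total at most $R_i\sum_j(R_i/N_i)^j\le2R_i$. For the other terms, fix the right endpoints of the $j$ gaps that use the second summand. The total weight is then at most
\[
\sum_{j\ge0}\binom{K_{i+1}N_{i+1}}{j}N_{i+1}^{-j}(2R_i)^{j+1}\le R_{i+1},
\]
which proves the claim.

Given $y$, the word $s_{[0,N_i)}$ is determined by $s_0$ and the $i$-chain from $0$ formed by its sign changes, and $\exp f_{[0,N_i)}$ is at most the weight of that chain. So every invariant lift $\mu$ of $\nu$ satisfies
\[
F(\mu)-h(\nu)\le\frac1{N_i}\Big(H_\mu(s_{[0,N_i)}\mid y)+\int f_{[0,N_i)}\,d\mu\Big)\le\frac{\log(2R_i)}{N_i}\longrightarrow0 .
\]
The two lifts on which $s$ is identically $1$ or identically $-1$ both have $F=h(\nu)$. Thus there are two ergodic relative equilibrium states, although the class degree is one.
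\end{example}

\section{Class equilibrium states}

\begin{theorem}\label{thm:main}
Let $\pi:X\to Y$ be a factor code on an SFT and $\nu$ an ergodic measure on $Y$. Let $f$ be continuous with $V^\pi_n(f)\le v_n+O(1)$ for a divergent gauge $v$. Then for each ergodic lift $\mu$ of $\nu$, the set $S_{\mu,f}$ consists of a single measure, which is ergodic. If $\mu_1,\dots,\mu_k$ are the distinct measures so obtained, then
\[
c_{\pi,\nu}=\sum_{i=1}^km_\pi(\mu_i),
\]
and each transition class over $\nu$-a.e.\ $y$ is charged by exactly one of the $\mu_{i,y}$. The ergodic relative equilibrium states of $f$ over $\nu$ are among the $\mu_i$, so there are at most $c_{\pi,\nu}$ of them.
\end{theorem}
\begin{proof}
We absorb the constant into $v$. By Theorem~\ref{thm:exists}, $S_{\mu,f}$ is nonempty. Since $F$ respects ergodic decompositions, almost every ergodic component of a member of $S_{\mu,f}$ is again a member. Suppose $S_{\mu,f}$ contained two distinct ergodic measures. By Theorems~\ref{thm:classes} and \ref{thm:exists}, they are class parallel and each determines the same set $S_\mu$. Theorem~\ref{thm:splice} then gives a member of $S_\mu$ with a larger value of $F$, a contradiction.

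So $\mu_1,\dots,\mu_k$ represent the classes of ergodic lifts, and Theorem~\ref{thm:classes} applies to them. Finally, an ergodic $\mu$ that maximizes $F$ over all lifts of $\nu$ also maximizes it over $S_\mu$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For a gauge $v$, the following are equivalent.
\begin{enumerate}
\item $\sum_nne^{-2v_n}=\infty$.
\item The conclusions of Theorem~\ref{thm:main} hold for every factor code $\pi$ on an SFT, every ergodic $\nu$, and every continuous $f$ with $V_n(f)\le v_n+O(1)$.
\item Every continuous $f$ on the full two shift with $V_n(f)\le v_n+O(1)$ has a unique equilibrium state.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\implies(2)$ follows from Theorem~\ref{thm:main}. For $(2)\implies(3)$, map the full two shift to a point; this code has class degree one. The implication $(3)\implies(1)$ is Theorem~\ref{thm:two}.
\end{proof}

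\begin{corollary}
Let $f$ be continuous on an irreducible sofic shift $X$. Suppose that $V_n(f)$ is bounded by a divergent gauge, as is the case if
\[
\liminf_{N\to\infty}\frac{\max_{n\le N}V_n(f)}{\log N}<1\qquad\text{or}\qquad V_n(f)\le\log n+\tfrac12\log\log n+O(1).
\]
Then $f$ has a unique equilibrium state. Neither of the constants $1$ and $\frac12$ can be increased.
\end{corollary}
\begin{proof}
The first sufficient condition is Lemma~\ref{lem:liminf}. For $b\ge0$, the gauge $\log(n+2)+b\log\log(n+2)$ is divergent exactly when $b\le\frac12$. This gives the second condition and, with Theorem~\ref{thm:two}, the last assertion.

The shift $X$ is the image of an irreducible 1-step SFT under a finite-to-one 1-block code \cite{LM}. Every invariant measure lifts through this code with the same entropy, and lifting $f$ does not increase $V_n(f)$. So we may assume that $X$ is such an SFT. Map it to a point. Two points are then in the same transition class exactly when they lie in the same cyclic component of $X$. The product of any two ergodic measures gives this event positive measure. So there is only one class of ergodic measures, and Theorem~\ref{thm:main} applies.
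\end{proof}

We end by extending the uniqueness theorem of \cite{YooDec}, which assumes that $f$ is H\"older continuous.

\begin{corollary}
Let $\pi:X\to Y$ be a factor code on an irreducible SFT, and let $\nu$ be the equilibrium state of a H\"older continuous function on $Y$. If $f$ is continuous and $V_n^\pi(f)$ is bounded by a divergent gauge, then $f$ has a unique relative equilibrium state over $\nu$.
\end{corollary}
\begin{proof}
It is shown in Sections 3 and 4 of \cite{YooDec} that $\pi=\pi_2\circ\pi_1$, where $\pi_1$ has class degree one and $\nu$ has exactly one invariant lift $\tilde\nu$ under $\pi_2$, and that $\tilde\nu$ is ergodic and fully supported. The invariant lifts of $\nu$ under $\pi$ are thus the invariant lifts of $\tilde\nu$ under $\pi_1$. Since $V^{\pi_1}_n(f)\le V^\pi_n(f)$ and $c_{\pi_1,\tilde\nu}=1$, Theorem~\ref{thm:main} gives the result.
\end{proof}

\end{document}
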